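\documentclass{elsarticle}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newcommand{\AG}{\mathrm{AG}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\GF}{\mathrm{GF}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Odd}{Odd}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{frontmatter}

\title{Inherited conics in translation planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The conics of a Desarguesian plane that remain arcs in a Hall plane are known,
and there are recent analogues for certain Andr\'e planes. We determine, for
every $q>16$, all translation planes in which an ellipse or a hyperbola of
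$\AG(2,q)$ remains an oval. Apart from $\AG(2,q)$ itself there is none for an
ellipse, and none for a hyperbola when $q$ is even. For a hyperbola and $q$ odd
they form an explicit family of generalized Andr\'e planes. The bound on $q$ is
sharp. We also describe the inherited hyperbolic arcs in all planes of
dimension two over their kernel, and answer a question of Blokhuis, Kov\'acs,
Nagy and Sz\H onyi on $3$-secants.
\end{abstract}

\end{frontmatter}

\section{Introduction}

A set of points in a plane of order $q$ is an \emph{arc} if it meets each line
at most twice, and an \emph{oval} if in addition it has $q+1$ points. Every
affine translation plane $\Pi$ of order $q$ can be realized on the point set of
$\AG(2,q)$ so that the two planes have the same translations. One may then look
for ovals of $\Pi$ among the conics of $\AG(2,q)$. For parabolas and odd $q$
this was settled for all $\Pi$ at once.

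\begin{theorem}[Korchm\'aros, \cite{K}]\label{korch}
If $q$ is odd and a parabola of $\AG(2,q)$ is an arc of $\Pi$, then $\Pi$ is
the Desarguesian plane.
\end{theorem}

Ellipses and hyperbolas have been treated in particular planes. Blokhuis,
Kov\'acs, Nagy and Sz\H onyi \cite{BKNS} completed the list of conics that
remain arcs in a Hall plane; see also O'Keefe and Pascasio \cite{OKP} and
Cherowitzo \cite{Ch}. Barwick, Hui and Jackson \cite{BHJodd,BHJeven} obtained
the corresponding results for the replacement of Andr\'e nets in $\AG(2,r^t)$,
where $t\geq3$ is a prime and $r\geq t$. The proofs in
\cite{BKNS,BHJodd,BHJeven} rest on the Segre--Korchm\'aros lemma on inscribed
triangles. This lemma prescribes a triangle only up to a homothety, so it is
suited to planes that admit the homotheties of $\AG(2,q)$.

Here we put no restriction on $\Pi$. We say that an ellipse \emph{remains an
oval} in $\Pi$ if it is an arc of $\Pi$. A hyperbola \emph{remains an oval} if
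its affine points and some two infinite points of $\Pi$ form an oval.

\begin{theorem}\label{main}
Let $q>16$, and let $\Pi$ be any affine translation plane with the same points
and translations as $\AG(2,q)$.
\begin{enumerate}[(a)]
\item An ellipse is an arc of $\Pi$ if and only if $\Pi=\AG(2,q)$.
\item For $q$ even, a hyperbola remains an oval in $\Pi$ if and only if
$\Pi=\AG(2,q)$.
\item For $q$ odd, the hyperbola $XY=1$ remains an oval in $\Pi$ if and only if
the lines of $\Pi$ through the origin are $X=0$, $Y=0$ and
\[
Y=mX^{\sigma_m},\qquad m\in\GF(q)^*,
\]
where the $\sigma_m$ are automorphisms of $\GF(q)$, and $\sigma_m=1$ whenever
$-m$ is a square.
\end{enumerate}
\end{theorem}

Part (a) fails for $q=4,8,9,16$ (Remark~\ref{small}), while for prime $q$ there
is only one plane $\Pi$. The planes in (c) are generalized Andr\'e planes. The
only conics not covered by Theorems~\ref{korch} and~\ref{main} are the parabolas
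for $q$ even. Such a parabola is a coset of an additive subgroup of order $q$,
so every translation hyperoval of a translation plane, with the line at
infinity as axis, is inherited from one.

After two preparatory sections, we prove Theorem~\ref{main} for $q$ odd in
Sections~\ref{sec:parity} and~\ref{sec:odd} by a parity argument, and for $q$
even in Section~\ref{sec:even} by power sums. Both arguments can be read as
congruences for Kloosterman sums. Such sums were used for the related problem of
permutations $L_1(x^{-1})+L_2(x)$, with $L_i$ additive, by G\"olo\u{g}lu and
McGuire \cite{GM} and by K\"olsch \cite{Ko}.

A hyperbola can also be an arc without remaining an oval. In
Section~\ref{sec:arcs} we decide when it is an arc for two classes of planes,
which include the Hall planes and the planes of \cite{BHJodd,BHJeven}; for
general $\Pi$ this is left open. Section~\ref{sec:three} answers the question
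on $3$-secants posed in \cite{BKNS}.

All conics are irreducible, and are identified with their sets of affine points.

\section{The translation planes}\label{sec:planes}

Let $q=p^n$ and let $\tr$ be the trace from $\GF(q)$ to $\GF(p)$. As the point
set we take $V=\GF(q^2)$ with $\bar a=a^q$ in the case of an ellipse, and the
ring $V=\GF(q)\times\GF(q)$ with $\overline{(x,y)}=(y,x)$ in the case of a
hyperbola. Put
\[
N(a)=a\bar a,\qquad \ip ab=a\bar b+\bar ab,\qquad (a\mid b)=\tr\ip ab .
\]
After an affine transformation the conic is $K=\{u\in V: N(u)=1\}$, a cyclic
group of order $q\pm1$. A vector $a\neq0$ is \emph{isotropic} if $N(a)=0$. Such
vectors exist only for the hyperbola, and lie on its two asymptotes, the
\emph{axes}.

The lines of $\Pi$ through $0$ form a spread $\Sigma$: they are $q+1$ additive
subgroups of order $q$, the \emph{components}, any two meeting trivially. The
lines of $\Pi$ are their cosets. We call a subgroup of order $q$ \emph{old} if
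it is a $\GF(q)$-subspace, and \emph{new} otherwise. Orthogonal complements are
taken with respect to $(\cdot\mid\cdot)$. The subgroups $W^\perp$, $W\in\Sigma$,
form a spread as well, and $W^\perp$ is old if and only if $W$ is. Each axis is
its own complement.

For $q$ odd, an old subgroup other than an axis is \emph{external} if it is
parallel to a tangent of $K$, and \emph{internal} otherwise. There are $|K|/2$
external ones. For the hyperbola they are the lines $Y=mX$ with $-m$ a nonzero
square. For the ellipse their nonzero vectors form a coset of the group of
squares of $\GF(q^2)^*$.

Suppose that $K$ is an arc of $\Pi$, and let $t_W$ be the number of cosets of
$W$ meeting $K$ exactly once. Then $t_W\equiv|K|\pmod 2$, and counting at each
point of $K$ gives
\begin{equation}\label{eq:budget}
\sum_{W\in\Sigma}t_W=|K|\,(q+2-|K|).
\end{equation}
If a hyperbola remains an oval, we denote by $W_1,W_2$ the components
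corresponding to the two added points, and call the others \emph{ordinary}. For
an ellipse all components are called ordinary.

\begin{lemma}\label{ordinary}
Let $K$ remain an oval. If $q$ is even, then $t_W=1$ for all ordinary $W$. If
$q$ is odd, then $t_W=2$ for exactly $|K|/2$ ordinary $W$.
\end{lemma}

\begin{proof}
As $t_{W_i}=q-1$, the $|K|$ ordinary components contribute $|K|$ to
\eqref{eq:budget}. For $q$ even each $t_W$ is odd. For $q$ odd a point off an
oval is on $0$ or $2$ of its tangents, by Qvist's theorem.
\end{proof}

\section{Useful facts about directions and polynomials}

We shall use three results on sets determining few directions.

\begin{theorem}\label{known}
\begin{enumerate}[(a)]
\item {\rm(Blokhuis \cite{B})} Let $q$ be odd. A $q$-subset of $\GF(q^2)$ which
contains $0$ and $1$, and in which all differences are squares, equals $\GF(q)$.
\item {\rm(Carlitz \cite{C})} Let $q$ be odd. A map $f:\GF(q)\to\GF(q)$ which
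fixes $0$ and $1$, and whose difference quotients are nonzero squares, is a
field automorphism.
\item {\rm(Blokhuis, Ball, Brouwer, Storme, Sz\H onyi \cite{BBBSS})} Let
$f:\GF(q)\to\GF(q)$, $f(0)=0$. Let $e$ be maximal such that every line whose
direction is determined by the graph of $f$ meets the graph in a multiple of
$p^e$ points. If $p^e>3$, then $e\mid n$ and $f$ is $\GF(p^e)$-linear.
\end{enumerate}
\end{theorem}

By a \emph{linear form} on a $\GF(p)$-space $X$ we mean a $\GF(p)$-linear map
from $X$ to the algebraic closure of $\GF(p)$. If $\dim X=k$ and $x$ is an
injective linear form, then $x,x^p,\dots,x^{p^{k-1}}$ is a basis of the linear
forms, because a nonzero polynomial of degree less than $p^k$ cannot have $p^k$
roots.

\begin{lemma}\label{poly}
Let $x_0,\dots,x_{k-1}$ be a basis of the linear forms on $X$, let $P$ be a
polynomial in the $x_i$, and let $I$ be the ideal $(x_0^p,\dots,x_{k-1}^p)$ of
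the polynomial ring.
\begin{enumerate}[(a)]
\item If $P$ vanishes on $X$, then its homogeneous part of highest degree lies
in $I$.
\item If $\deg P\leq k(p-1)$, then $\sum_{a\in X}P(a)\neq0$ if and only if the
monomial $(x_0\cdots x_{k-1})^{p-1}$ occurs in $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ideal $I$ contains the $p$-th power of every linear combination of the
$x_i$, so it does not depend on the basis. The condition in (b) says that the
part of degree $k(p-1)$ is not in $I$. We may therefore take the $x_i$ to be
$\GF(p)$-valued coordinates. Then (a) follows by reducing modulo the
$x_i^p-x_i$, and (b) by summing each monomial.
\end{proof}

\section{Consequences of parity for $q$ odd}\label{sec:parity}

In this section $q>9$ is odd and $K$ is an arc of $\Pi$. For $a\neq0$ let
$\Odd(a)$ be the set of those $c\in\GF(p)$ for which $(a\mid u)=c$ has an odd
number of solutions $u\in K$. Then
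\begin{equation}\label{eq:odd}
\Odd(a)=\begin{cases}
\GF(p)^* & \text{if } N(a)=0,\\
\{\pm2\tr s\} & \text{if } N(a)=s^2,\ s\in\GF(q),\ \tr s\neq0,\\
\emptyset & \text{otherwise.}
\end{cases}
\end{equation}
Indeed, consider the parallel lines $\ip av=\gamma$ of $\AG(2,q)$. If $N(a)=0$,
such a line meets $K$ once for $\gamma\neq0$, and not at all for $\gamma=0$. If
$N(a)\neq0$, it meets $K$ evenly unless it is the tangent $\ip uv=2$ at some
$u\in K$. This happens when $a=su$ and $\gamma=2s$, with $s\in\GF(q)$ and
$s^2=N(a)$.

\begin{lemma}\label{parity}
Let $t_W=2$ and $X=W^\perp$. There is a nonzero linear form $\ell:X\to\GF(p)$
such that the following hold for $a\in X\setminus\{0\}$.
\begin{enumerate}[(i)]
\item If $N(a)=0$, then $p=3$ and $\ell(a)\neq0$.
\item If $N(a)=s^2$ with $s\in\GF(q)^*$, then $\ell(a)=\pm\tr s$.
\item If $N(a)$ is a non-square of $\GF(q)$, then $\ell(a)=0$.
\end{enumerate}
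\end{lemma}

\begin{proof}
Since $K=-K$, the two tangents are $W\pm u$ with $u\notin W$. Put
$\ell(a)=(a\mid u)/2$. For $a\in X$ the function $(a\mid\cdot)$ is constant on
the cosets of $W$. So $\Odd(a)$ is $\{\pm2\ell(a)\}$ if $\ell(a)\neq0$, and is
empty otherwise. Now compare with \eqref{eq:odd}.
\end{proof}

\begin{proposition}\label{localodd}
Let $W$ be a new component with $t_W=2$. Then $q=27$. If moreover $W^\perp$ has
no isotropic vector, then $\ker\ell$ lies in no old subgroup.
\end{proposition}

\begin{proof}
Clearly $n\geq2$. On $X=W^\perp$ write $N=xy$, where $x(a)=a$, $y(a)=\bar a$
for the ellipse, and $x,y$ are the coordinates for the hyperbola. These linear
forms are independent, because $X$ is new. Let $x_i$ and $y_i$ be the linear
forms $x^{p^i}$ and $y^{p^i}$, $0\leq i<n$. Put $d=(p-1)/2$ and
$A=\{a\in X:\ell(a)=1\}$.

Suppose first that $X$ has an isotropic vector and $q\neq27$. By
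Lemma~\ref{parity}(i) we have $p=3$, so $n\geq4$, and $A$ contains one or two
isotropic vectors, at most one on each axis. The polynomial
$\prod x_i-\prod y_i$ is the difference of the quadratic characters of $x$ and
$y$. By (iii) it is nonzero on $A$ exactly at the isotropic vectors. Multiply it
by an affine function which is nonzero at just one of them. We obtain a
polynomial of degree at most $n+1<2(n-1)$ with nonzero sum over $A$, contrary to
Lemma~\ref{poly}(b). So from now on we may assume that $X$ has no isotropic
vector. Then $x$ and $y$ are injective, and the $x_i$ form a basis.

\underline{Case 1: $n=2$.} Here $p\geq5$. For $a\in A$ we have $N(a)=s^2$ with
$s+s^p=\ell(a)$, and so $2\ell s=\ell^2+x_0y_0-x_1y_1$ at $a$. Thus the binary
quartic form
\[
4\ell^2x_0y_0-(\ell^2+x_0y_0-x_1y_1)^2
\]
has $p\geq5$ projective zeros, and vanishes identically. But $x_0y_0$ is not a
square, a contradiction.

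\underline{Case 2: $n\geq3$ and $K$ is an ellipse.} If $\ell(a)\neq0$, then
$a^{q+1}$ is a square in $\GF(q)$, so $a^{(q+1)/2}=\bar a^{(q+1)/2}$. As
$(q+1)/2=1+d(1+p+\dots+p^{n-1})$, Lemma~\ref{poly}(a) gives
\[
\ell\,x_0\prod x_i^d\equiv\ell\,y_0\prod y_i^d \pmod I .
\]
Multiplying by $y_0^d$ we get $\ell y_0^d\,x_0\prod x_i^d\in I$. Write $\ell$
and $y_0$ in the basis $(x_i)$, and obtain $\ell'$ and $y'$ by deleting the term
in $x_0$. Both are nonzero. The last relation shows that
\[
\ell'y'^d=\sum_{i\geq1}\gamma_ix_i^{d+1}
\]
for some constants $\gamma_i$. Such a form is irreducible if it has at least
three terms, and is square-free if it has two. Hence $\ell'$ and $y'$ involve
the same variables. Either there is just one of these, or there are two, $d=1$,
and $\ell',y'$ are not proportional.

Let $\ell=\sum\alpha_ix_i$. The polynomial $\sum\alpha_iT^{p^i}$ has $p^{n-1}$
distinct roots, so $\alpha_0\alpha_{n-1}\neq0$. Since $\ell(a)^p=\ell(a)$ on
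$X$, we have
\[
\alpha_{n-1}^p\,y'=\sum_{i=1}^{n-1}(\alpha_i-\alpha_{i-1}^p)x_i .
\]
If $\alpha_{i-1}\neq0=\alpha_i$, then $x_i$ would occur in $y'$ but not in
$\ell'$. So all $\alpha_i$ are nonzero, and $\ell'$ involves $n-1$ variables.
It follows that $q=27$ and that $\ell',y'$ are not proportional. Then no form
$y_0-cx_0$ is a multiple of $\ell$, that is, $\ker\ell$ lies in no old subgroup.

\underline{Case 3: $n\geq3$ and $K$ is a hyperbola.} Replacing $x,y$ by
$\gamma x,y/\gamma$ we may assume that $\ell=\sum x_i$. Where $\ell\neq0$, the
quadratic characters of $x$ and $y$ agree. So
$\ell\prod x_i^d\equiv\ell\prod y_i^d\pmod I$, and therefore
$\ell y_0^{d+1}\prod x_i^d\in I$. Let $y_0=\sum c_ix_i$. For distinct $i,j,k$
the coefficient of $x_i^dx_jx_k$ in $\ell y_0^{d+1}$ must vanish:
\[
(d+1)\,c_i^{d-1}(d\,c_jc_k+c_ic_j+c_ic_k)=0 .
\]
Suppose that two of the $c_i$ are nonzero. Then all are, and
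$d/c_i+1/c_j+1/c_k=0$. This forces all $c_i$ to be equal if $p\geq5$
(interchange $i$ and $j$) or $n\geq4$ (vary $k$). It does so for $q=27$ too if
$\ker\ell$ lies in an old subgroup, since then some $y_0-cx_0$ is a multiple of
$\ell$, and $c_1=c_2$. But $y_0$ is injective, so it is not a multiple of
$\ell$. Thus the assertion holds when two of the $c_i$ are nonzero.

It remains to exclude $y=cx^{p^k}$ with $0<k<n$. Interchanging $x$ and $y$ if
necessary, assume $2k\leq n$. Since $N$ is a square on $A$, so is $c$. By
Lemma~\ref{parity}(ii), $P^2-\ell^2$ vanishes on $X$, where
\[
P=\tr\bigl(\sqrt c\,x^{(p^k+1)/2}\bigr)
 =\sum_{i \bmod n}\gamma_i\,x_i(x_ix_{i+1}\cdots x_{i+k-1})^d,
\qquad\gamma_i\neq0 .
\]
Hence $P^2\in I$. But the monomial $x_0x_k(x_0\cdots x_{2k-1})^d$ is not in $I$,
and has coefficient $2\gamma_0\gamma_k\neq0$ in $P^2$.
\end{proof}

\section{Inherited ellipses and hyperbolas for $q$ odd}\label{sec:odd}

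We first remove the exceptional order, this time using the whole spread.

\begin{lemma}\label{27}
If $q=27$ and $K$ remains an oval, then every component with $t_W=2$ is old.
\end{lemma}

\begin{proof}
Let $\theta^3=\theta+1$. We write $ijk$ for the element $i\theta^2+j\theta+k$
of $\GF(27)$; its trace is $-i$. We have
\[
Z:=\{s^2:\tr s=1\}=\{010,011,012,\ 102,110,120,\ 202,211,221\}.
\]

\underline{Step 1.} For the hyperbola, $W_1$ and $W_2$ are the axes. Indeed,
$W_i$ misses $K$, and each of its other cosets meets $K$ once. So for
$0\neq a\in W_i^\perp$ we have $\Odd(a)\neq\emptyset$ and
$0=\sum_{u\in K}(a\mid u)^2=-2\tr N(a)$. By \eqref{eq:odd},
$N(a)\in\{000,010,011,012\}$. The middle digit of $N$ is thus a quadratic form
on $W_i^\perp$ omitting the value $-1$, and so has rank at most $1$. Hence $N$
vanishes on a $2$-dimensional subspace, which must lie in an axis. On the coset
of a vector outside this axis $N$ would take nine values. So $W_i^\perp$ is the
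axis.

Now let $W$ be a new component with $t_W=2$, and use the notation
$X,\ell,x,y,A$ of the previous section. By Step~1, $X$ has no isotropic vector.
So $N(A)\subseteq Z$, and by Proposition~\ref{localodd} the forms $x,y$ are
independent on $H=\ker\ell$.

\underline{Step 2.} Some $2$-dimensional subspace $H'\neq H$ of $X$ lies in an
old subgroup. To see this, consider
\[
M=\sum_{a\in A}N(a)^2\otimes a\ \in\ \GF(27)\otimes X .
\]
Since $a\mapsto x(a)^3$ is linear, Lemma~\ref{poly}(b) gives
$x(M)=\sum_Ax^3y^2=0$, and likewise $y(M)=0$, while
$\ell(M)=\sum_Ax^2y^2\neq0$. Squaring $s+s^3+s^9=1$ shows that
$\tr(z^2)=\tr z-1$ for $z\in Z$. Therefore
$\sum_A\tr(N(a)^2)\,a=\sum_A(\tr N(a)-1)\,a=0$, again by Lemma~\ref{poly}(b).
So the three coordinates of $M$ in a basis of $X$ have trace zero, and are
dependent over $\GF(3)$. Thus $0\neq M\in\GF(27)\otimes H'$ for a
$2$-dimensional $H'$. The forms $x,y$ are dependent on $H'$, as required.

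\underline{Step 3.} Exactly one $a\in A$ has $\tr N(a)=0$. As $H'$ meets $A$, it
lies in $\GF(27)e$ with $N(e)=1$. By Lemma~\ref{parity}(ii) we can choose the
sign of $e$ so that $\ell(se)=\tr s$ on $H'$. Splitting vectors along $e$ and its
$\ip\cdot\cdot$-complement, we get $N=u^2+cv^2$ on $X$. Here $c\in\GF(27)^*$,
$u$ is the coefficient of $e$, and $v:X\to\GF(3)$ is linear with kernel $H'$.
Let $he$ span $H\cap H'$. Then $\tr h=0$, so up to sign and field automorphisms
$h=1$ or $h=\theta$.

On the line $v=j$ of $A$ the values of $u$ form a coset $C_j$ of $\GF(3)h$. The
elements of $C_0$ have trace $1$, and $C_0+C_1+C_{-1}=\GF(3)h$. For $C=C_{\pm1}$
we have $\{w^2+c:w\in C\}\subseteq Z$. The table lists all cosets $C$ up to
sign, with all $c\neq0$ for which this inclusion holds.
\[
\begin{array}{c|c|c||c|c|c}
\multicolumn{3}{c||}{h=1}&\multicolumn{3}{c}{h=\theta}\\
C\ni&\text{squares}&c&C\ni&\text{squares}&c\\ \hline
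000&000,001&010,011,012&000&000,100&010,102,211\\
010&100,111,121&002&001&001,111,121&\text{none}\\
100&011,110,211&\text{none}&100&110,202,221&\text{none}\\
110&010,120,202&\text{none}&102&010,012,211&\text{none}\\
120&012,102,221&\text{none}&101&011,102,120&112
\end{array}
\]
For a given $h$ no $c$ occurs twice, so $C_1=\pm C_{-1}$. As $0\notin C_0$, we
get $C_1=C_{-1}=C_0$. This coset has nonzero trace, which leaves only the last
entry for $h=\theta$. So on $A$ the values of $N$ are $011,102,120$ for $v=0$,
and $120,211,202$ for $v=\pm1$. Only $011$ has trace zero.

\underline{Step 4.} The set $\{a\in V:N(a)\in Z\}$ has $9|K|$ elements, and
$3|K|$ of them satisfy $\tr N(a)=0$. By Lemma~\ref{ordinary} it is partitioned
by the $|K|$ sets $\pm A$ belonging to the components with $t_W=2$. Each of
these sets has three elements with $\tr N(a)=0$ if $W$ is old, and one if $W$ is
new. So no such $W$ is new.
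\end{proof}

The next observation is the easy half of the criterion used in \cite{BKNS}.

\begin{lemma}\label{suff}
If $q$ is odd and $\Sigma$ contains all external subgroups, then the hyperbola
$K$ is an arc of $\Pi$.
\end{lemma}

\begin{proof}
Among three points of $K$ there are two, $(x,1/x)$ and $(x',1/x')$, with $xx'$ a
square. Their chord has slope $-1/(xx')$, so it is a line of $\Pi$, and it
misses the third point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} for $q$ odd]
Let $K$ remain an oval. By Lemma~\ref{ordinary}, Proposition~\ref{localodd} and
Lemma~\ref{27}, there are $|K|/2$ old components with $t_W=2$. So $\Sigma$
contains all external subgroups.

For the ellipse, the nonzero vectors of any other component lie in one coset of
the squares. By Theorem~\ref{known}(a) that component is old.

For the hyperbola, every nonzero $a\in W_i^\perp$ has $\Odd(a)=\GF(p)^*$. The
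vectors whose norm is a nonzero square lie in the complements of the external
subgroups, hence not in $W_i^\perp$. By \eqref{eq:odd}, $N$ vanishes on
$W_i^\perp$, so $W_1,W_2$ are the axes. Any remaining component that is not
external is then the graph of an additive map $f$ with $-f(x)/x$ a non-square
for all $x\neq0$. By Theorem~\ref{known}(b), $f/f(1)$ is an automorphism. This
gives the lines in (c). Conversely, for these lines $K$ is an arc by
Lemma~\ref{suff}, and the infinite points of the axes extend it to an oval.
\end{proof}

\section{Inherited ellipses and hyperbolas for $q$ even}\label{sec:even}

For even $q$ a single parallel class is enough.

\begin{proposition}\label{localeven}
Let $q=2^n$, $n\geq5$, and let $W$ be an additive subgroup of order $q$ whose
cosets all meet $K\cup\{0\}$ in $0$ or $2$ points. Then $W$ is old.
\end{proposition}

Put $\tau(x)=x^2+\sqrt x$ for $x\in\GF(q)$, so that
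$\tr(x\tau(y))=\tr(\tau(x)y)$. For $a,b,c,d\in V$ put $\Tr a=\tr(a+\bar a)$ and
\begin{align*}
a\circ b&=\sqrt{ab}+a^2\bar b+b^2\bar a,\\
C(a,b,c)&=\Tr(ab\bar c^2+bc\bar a^2+ca\bar b^2)=(a\circ b\mid c),\\
\Omega(a,b,c,d)&=\tr\bigl(\ip ab\,\tau\ip cd+\ip ac\,\tau\ip bd
 +\ip ad\,\tau\ip bc\bigr).
\end{align*}

\begin{lemma}\label{moments}
Under the hypothesis of Proposition~\ref{localeven}, $W=W^\perp$, the subgroup
$W$ is closed under $\circ$, and $C$ and $\Omega$ vanish on $W$.
\end{lemma}

\begin{proof}
Let $S_k(a_1,\dots,a_k)=\sum_{u\in K}\prod_j(a_j\mid u)$. If all $a_j$ are in
$W^\perp$, the product is constant on the cosets of $W$ and vanishes at $0$. So
$S_k$ vanishes on $W^\perp$.

We expand $(a\mid u)=\sum_{i<n}(a^{2^i}u^{-2^i}+\bar a^{2^i}u^{2^i})$. For the
hyperbola, this is read in the first coordinate. A term survives the summation
over $K$ exactly when its exponents add up to $0$ modulo $|K|=2^n\pm1$. The $2n$
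residues $\pm2^i$ are distinct, and are permuted by doubling. A sum of at most
four numbers $\pm2^i$ with distinct $i<n$ is nonzero, and has absolute value at
most $15q/16<q-1$. So a zero sum of at most four of the residues has two equal
or two opposite terms. The zero sums are therefore, up to order,
\[
(e,-e),\qquad(e,e,-2e),\qquad(e,-e,f,-f),\qquad(e,e,2e,-4e).
\]
The first two give $S_2(a,b)=(a\mid b)$ and $S_3=C$. Hence $W^\perp=W$, and
$a\circ b\in W$ for $a,b\in W$. The last two give
\[
S_4(a,b,c,d)=\sum_{3}\bigl((a\mid b)(c\mid d)+\Tr(ab\bar c\bar d)\bigr)
 +\sum_{12}\Tr(abc^2\bar d^4).
\]
The first sum is over the three pairings of $a,b,c,d$, and the second over the
twelve choices of the last two letters. The terms $\Tr(ab\bar c\bar d)$ restore
the exponents $(e,e,-e,-e)$, which the products count twice. Direct expansion
gives
\begin{align*}
(a\circ b\mid c\circ d)={}&\Tr\bigl(ab\bar c\bar d+abc^2\bar d^4+abd^2\bar c^4
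 +cda^2\bar b^4+cdb^2\bar a^4\bigr)\\
&+\Tr\bigl((a^2\bar b+b^2\bar a)(\bar c^2d+\bar d^2c)\bigr).
\end{align*}
Summed over the three pairings, the last line becomes the sum of the six terms
of the shape $\Tr(a^2\bar c^2\ip bd)=\tr(\ip ac^2\ip bd)$, which is $\Omega$.
Thus
\[
\Omega=S_4+\sum_3\bigl((a\mid b)(c\mid d)+(a\circ b\mid c\circ d)\bigr),
\]
and every term on the right vanishes on $W$.
\end{proof}

\begin{lemma}\label{weight}
Under the same hypothesis, no old subgroup meets $W$ in exactly two vectors.
\end{lemma}

\begin{proof}
Suppose that $W\cap\GF(q)e=\{0,e\}$ with $e\neq0$, and choose $f$ with
$\ip ef=1$. As $\alpha e+\beta f$ runs through $W=W^\perp$, the coefficient
$\beta$ runs through $B=\ker\tr$, and determines $\alpha$ modulo $\GF(2)$. So
$\lambda(\beta,\beta')=\tr(\alpha\beta')$ is a well defined symmetric bilinear
form on $B$. Put $[\beta,\beta']=\beta\tau(\beta')+\beta'\tau(\beta)\in B$. The
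vanishing of $\Omega(e,\cdot,\cdot,\cdot)$ on $W$ reads
\begin{equation}\label{eq:cocycle}
\lambda(\beta,[\beta',\beta''])+\lambda(\beta',[\beta'',\beta])
+\lambda(\beta'',[\beta,\beta'])=0 .
\end{equation}

Identities that are multilinear over $\GF(2)$ survive extension of scalars. We
identify $\GF(q)\otimes_{\GF(2)}\GF(q)$ with $\GF(q)^n$ by
$\beta\otimes1\mapsto(\beta^{2^i})_{i\bmod n}$. Then products are taken
coordinatewise, $\tr$ is the sum of the coordinates, and
$\tau(\beta)_i=\beta_{i+1}+\beta_{i-1}$. The extension of $B$ is spanned by the
vectors $b_i$ with entries $1$ in positions $i,i+1$ and $0$ elsewhere, and
$\sum b_i=0$. Since $n\geq5$,
\[
[b_i,b_{i+1}]=b_i+b_{i+1},\qquad[b_i,b_{i+2}]=b_{i+1},
\]
and $[b_i,b_j]=0$ if $j-i\not\equiv\pm1,\pm2$. Put $c_j=\lambda(b_0,b_j)$. Like
every bilinear form over $\GF(2)$, $\lambda$ is a sum of forms
$\tr(\mu\beta\beta'^{2^k})$. Hence $\lambda(b_i,b_{i+j})=c_j^{2^i}$.

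Replacing $f$ by $f+\mu e$ adds $\mu^2$ to $c_1$, so we may assume
$c_1=c_{-1}=0$. Apply \eqref{eq:cocycle} to $b_0,b_1,b_j$ with $2\leq j\leq n-3$.
For $j=2$ we get $c_0=0$, for $j=3$ we get $c_3=c_2+c_2^2$, and for $j\geq4$ we
get $c_j=c_{j-1}^2$. By symmetry $c_{n-2}=c_2^{2^{n-2}}$. Thus $c_2$ determines
$\lambda$, and
\[
0=\sum_jc_j=c_2^{2^{n-5}}+c_2^{2^{n-2}},
\]
so that $c_2\in\GF(8)\cap\GF(q)$. For $n\geq8$ the triple $b_0,b_2,b_5$ gives
$c_4=0$, hence $c_3=0$. Therefore $c_2\in\GF(2)$ unless $n=6$. Comparing values
on the $b_i$, we find $\lambda(\beta,\beta')=\tr(L(\beta)\beta')$, where
$L(\beta)=c_2\tau(\beta)$ for $n\neq6$ and $L(\beta)=c_2\beta^8$ for $n=6$.
Consequently $L(\beta)e+\beta f\in W$ for all $\beta\in B$.

\underline{Case 1: $c_2=0$.} For $\beta,\beta'\in B$ we have
\[
0=C(\beta f,\beta'f,e)=\tr\bigl(\beta\beta'+N(f)(\beta^2\beta'+\beta\beta'^2)\bigr).
\]
The extension of this bilinear form takes the value $N(f)^2$ at $(b_0,b_2)$, so
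$N(f)=0$. But then it takes the value $1$ at $(b_0,b_1)$.

\underline{Case 2: $c_2=1$ and $n\neq6$.} On the vectors $\tau(\beta)e+\beta f$
the form $\ip\cdot\cdot$ equals $[\beta,\beta']$. Note that $\tr(b_i\tau(b_j))$
is $1$ for $j-i\equiv\pm2$, and $0$ otherwise. Evaluate $\Omega$ at
$\beta=b_0,b_1,b_3,b_4$. The first pairing gives
$\tr((b_0+b_1)\tau(b_3+b_4))=1$. The other two give $0$: for $n\geq7$ because
$[b_0,b_3]=[b_0,b_4]=0$, and for $n=5$ because they equal $\tr(b_4\tau(b_0))$
and $\tr((b_4+b_0)\tau(b_2))$. So $\Omega\neq0$ on $W$.

\underline{Case 3: $c_2\neq0$ and $n=6$.} The set
$U=\{c_2\beta^8e+\beta f:\beta\in\GF(64)\}$ is a $2$-dimensional
$\GF(8)$-space, on which $\ip\cdot\cdot$ is non-degenerate and $\GF(8)$-valued.
The subgroup $U'=U\cap W$ has index $2$ in $U$. On $U$ the function $N+N^8$ is
additive, so it equals $y^2$ for a $\GF(8)$-linear map $y:U\to\GF(8)$. If $y=0$,
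then $K\cap U$ is an ellipse or a hyperbola of $U$. It has at least $7$ points,
lying in two cosets of $W$, which is impossible.

So there is a basis $e',f'$ of $U$ with $\ip{e'}{f'}=1$, $y(e')=0$, $y(f')=1$.
For $a_i=x_ie'+y_if'$ we have
\[
\ip{a_1a_2}{a_3^2}=x_1x_2y_3^2+y_1y_2x_3^2
 +(x_1y_2+x_2y_1)\bigl(N(e')x_3^2+N(f')y_3^2\bigr).
\]
The absolute trace of this is $\tr_8((x_1y_2+x_2y_1)y_3^2)$, where $\tr_8$ is
the absolute trace of $\GF(8)$. Hence
\[
C(xe',a_2,a_3)=\tr_8\bigl(x\,y_2y_3(y_2+y_3)\bigr).
\]
If $\GF(8)e'\subset U'$, then $x$ is arbitrary and $y_2,y_3$ can be chosen
distinct and nonzero within $U'$. Otherwise $y(U')=\GF(8)$, so
$y_2y_3(y_2+y_3)$ takes all values in $\GF(8)$, and $U'$ contains some
$xe'\neq0$. Either way $C\neq0$ on $W$.

Each case contradicts Lemma~\ref{moments}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{localeven}]
Some old subgroup meets $W$ trivially, so $W$ is the graph of a function in
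suitable coordinates. By Lemma~\ref{weight} and Theorem~\ref{known}(c), $W$ is a
vector space over a subfield of $\GF(q)$ containing an element $\mu\neq0,1$.
From
\[
\mu^{-1}\bigl((\mu a)\circ(\mu b)\bigr)+\mu^2(a\circ b)=(1+\mu^2)\sqrt{ab}
\]
we see that $\sqrt{ab}\in W$ for all $a,b\in W$. As $0\in W$, exactly one point
of $K$ lies in $W$. Dividing by it, we may assume that $W\cap K=\{1\}$. Then $W$
is closed under square roots, hence under squaring, and so it is a subring of
$V$.

For the ellipse this means $W=\GF(q)$. For the hyperbola, $W$ is
$\GF(\sqrt q)\times\GF(\sqrt q)$ or $\{(x,x^\sigma):x\in\GF(q)\}$ for an
automorphism $\sigma$. In the latter case $W=W^\perp$ gives $\sigma^2=1$. Unless
$W$ is the old subgroup $Y=X$, it contains $\sqrt q\pm1>1$ points of $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} for $q$ even]
Let $K$ remain an oval, and let $W$ be ordinary. By Lemma~\ref{ordinary} exactly
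one coset of $W$ is a tangent. It is $W$ itself, because $\sum_{u\in K}u=0$. So
$W$ is old by Proposition~\ref{localeven}. For the hyperbola, $W_1\cup W_2$ is
now the union of two old subgroups, so $W_1$ and $W_2$ are old too.
\end{proof}

\begin{remark}\label{small}
For $q=4,8,9,16$ the ellipse $K$ is an oval in a second copy of $\AG(2,q)$ with
the same translations. The additive automorphisms of $V$ preserving both $K$ and
the old spread are the $2n(q+1)$ maps $v\mapsto uv^{p^i}$, $u\in K$. For $q=4$
and $q=9$, every permutation of the fifth roots of unity extends to an additive
automorphism preserving $K$. For $q=8$, $K$ consists of the nonzero vectors of
three independent $2$-dimensional $\GF(2)$-spaces, so at least $6^3$
automorphisms preserve it. In these cases some of them move the old spread.

For $q=16$, the $\GF(2)$-affine functions restricted to $K\cup\{0\}$ form the
extended quadratic residue code of length $18$. Its automorphism group is
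transitive on the coordinates \cite[Chapter 16]{MS}. So some $\GF(2)$-affine
permutation of $V$ preserves $K\cup\{0\}$ and moves the nucleus $0$. It cannot
be a collineation of $\AG(2,16)$.
\end{remark}

\section{Hyperbolas that remain arcs}\label{sec:arcs}

In Hall planes of odd order some hyperbolas become complete arcs \cite{OKP}.
These are included in the following criterion.

\begin{theorem}\label{arcs}
Let $q>16$ and let $K$ be a hyperbola. Assume that
\begin{enumerate}[(A)]
\item $q=r^2$ and the components of $\Sigma$ are $\GF(r)$-subspaces, or
\item $\Sigma$ is invariant under multiplication by $\GF(q)^*$.
\end{enumerate}
Then $K$ is an arc of $\Pi$ if and only if $\Pi=\AG(2,q)$, or $q$ is odd and
$\Sigma$ contains all external subgroups.
\end{theorem}

Case (A) covers all spreads of $\PG(3,r)$. In case (B) the argument is that of
\cite{BKNS,BHJodd,BHJeven}. It uses the following result of Segre and
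Korchm\'aros; see \cite[Theorem 3.1 and Proposition 3.2]{BKNS}. Three distinct
non-isotropic directions are the directions of the sides of a triangle inscribed
in $K$, provided that $q$ is even, or that an odd number of them are external.

\begin{proof}
The condition is sufficient by Lemma~\ref{suff}. Let $K$ be an arc.

\underline{Case (B).} If the conclusion fails, some new component $W$ contains a
non-isotropic vector $v\neq0$, of external direction if $q$ is odd. Since
$\mu W\cap W\neq0$ implies $\mu W=W$, there is a subfield $F$ such that $W$ is
an $F$-space meeting each old subgroup in dimension at most $1$. Choose a
$2$-dimensional $F$-subspace $U$ with $v\in U\subseteq W$. If $|F|\leq3$, then
$\dim_FW\geq3$, and we choose $U$ without isotropic vectors. Now $U$ has at least
three non-isotropic directions, and at least four if $q$ is odd. So the direction
of $v$ and two others, both external or both internal if $q$ is odd, belong to a
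triangle inscribed in $K$. This triangle is homothetic to one in $U$. Hence it
lies in a coset of some $\mu W$, a contradiction.

In case (A), a new component $W$ meets $r+1$ old subgroups $L$ nontrivially, and
these form a Baer subline at infinity. The spaces $(W+L)/W$ are the $r+1$
directions of the affine plane $V/W$ of order $r$.

\underline{Case (A), $r$ even.} Let $W$ be new, and let $T\subset V/W$ be the
set of cosets meeting $K\cup\{0\}$ oddly. By Proposition~\ref{localeven} it is
not empty. A line of $V/W$ is a union of $r$ cosets of an old subgroup, and these
all meet $K\cup\{0\}$ with the same parity. So every line meets $T$ evenly,
whence $|T|\geq r+2$ and $t_W\geq r+1$. By \eqref{eq:budget},
$\sum(t_W-1)=2r^2-4$, so fewer than $2r$ components are new. Thus fewer than $2r$
old subgroups are missing from $\Sigma$. Two distinct Baer sublines cover at
least $2r$ points, so all new components give the same subline. Therefore $\Pi$
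is $\AG(2,q)$ or is derived from it, and (B) applies.

\underline{Case (A), $r$ odd.} Let $W$ be new, and let $T\subset V/W$ be its set
of $t_W$ tangents. Consider the lines of $V/W$ in the direction $(W+L)/W$ that
meet $T$ oddly. If $L$ is internal there is none, and if $L$ is an axis there are
$r-1$. If $L$ is external there are two, unless $W+L$ contains the two tangents
of $K$ parallel to $L$, in which case there is none. Let $e_W$ be the number of
external $L$ giving two such lines, and $k_W$ the number of axes that $W$ meets
nontrivially.

Let $M$ external subgroups be missing from $\Sigma$. A missing old subgroup $L$
meets $r+1$ new components, and the spaces $W+L$ are the $r+1$ hyperplanes
through $L$ over $\GF(r)$. Hence $\sum e_W=rM$. Comparing \eqref{eq:budget} for
$\Pi$ and for $\AG(2,q)$ we get
\[
\sum_{W\text{ new}}t_W=\sum_{W\text{ new}}\bigl((r-1)k_W+2e_W/r\bigr).
\]
To obtain $M=0$ it suffices to prove that $t_W\geq(r-1)k_W+2e_W/r$, with strict
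inequality when $e_W>0$.

Let $k_W=0$. If $t_W=0$, then $e_W=0$. Otherwise $t_W\geq4>2(r+1)/r$ by
Proposition~\ref{localodd}.

Let $k_W=1$. Then $t_W\geq r-1$, and at least $(r-1)/2\geq2$ of the $r$
non-isotropic directions are internal \cite[Proposition 5.3]{BKNS}. Counting the
ordered pairs of points of $T$ in these $r$ directions gives
$t_W(t_W-1)\geq r(t_W-2)+4$. This fails for $t_W=r-1$. So $t_W\geq r+1$, while
$e_W<r$.

Let $k_W=2$, so $W=\alpha\GF(r)\times\beta\GF(r)$. We have
$\alpha\beta\notin\GF(r)$, since otherwise $|W\cap K|=r-1>2$. It follows that
each of the $2(r-1)$ cosets $W+v\neq W$ with $v$ on an axis contains exactly one
point of $K$. If these cosets make up $T$, then $e_W=0$. Otherwise $t_W\geq2r$,
while $e_W<r$.
\end{proof}

We have not been able to settle the following.

\begin{question}
Does Theorem~\ref{arcs} hold without assumption (A) or (B)?
\end{question}

\section{The number of $3$-secants in the Hall plane}\label{sec:three}

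Let $r$ be odd, and derive $\AG(2,r^2)$ with respect to the standard Baer
subline $D$ at infinity. The new lines are the cosets of the sets $\mu\GF(r)^2$.
Let $K$ be an ellipse, or a hyperbola whose infinite points are outside $D$ and
not conjugate. Let $s$ be the number of external points in $D$, and $a_3$ the
number of new lines meeting $K$ in exactly three points. In \cite{BKNS} a formula
for $a_3$ in terms of $r$ and $s$ is requested.

In this section a bar denotes conjugation of coefficients over $\GF(r)$. The
quadratic part $Q$ of the equation of $K$ is coprime to $\bar Q$. So the fibres
of $Q/\bar Q$ are the orbits of an involution $\iota$ of the line at infinity,
which is defined over $\GF(r)$. Let $\iota$ fix $f\in\{0,2\}$ points of $D$, of
which $f_e$ are external.

\begin{theorem}
We have $a_3=s(r-1-f)+2f_e$. For an ellipse this is $s(r-1)$ if $s$ is even, and
$s(r-3)+2$ if $s$ is odd. For hyperbolas, $r$ and $s$ do not in general determine
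$a_3$.
\end{theorem}

\begin{proof}
We start as in the treatment of even order in \cite{BKNS}. After a dilatation, a
given new line is $\GF(r)^2$, and it meets $K$ in the rational points of
$K\cap\bar K$. These conics have four common points counted with multiplicity,
all affine. A rational one is multiple exactly when its tangent meets $D$. So a
$3$-secant contains exactly one of the $2s$ points $P\in K$ whose tangent meets
$D$, and a new line through such a point meets $K$ at most three times.

Take such a $P$ as the origin, and let its tangent meet $D$ in $A$. After scaling
$Q$, the equation of $K$ is $Q=L$ with $L$ linear over $\GF(r)$. For
$v\in\GF(r)^2$ of direction different from $A$, the line $\GF(r^2)v$ meets $K$
again in $(L(v)/Q(v))v$. The points obtained from $v$ and $v'$ lie on one new
line through $P$ exactly when $Q(v)/Q(v')\in\GF(r)$, that is, when their
directions are in one orbit of $\iota$. So the $3$-secants through $P$ correspond
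to the orbits of length two in $D\setminus\{A\}$. There are $(r-1-f)/2$ of these,
and one more if $\iota$ fixes $A$. This proves the formula.

Whether a point of $D$ is external depends on the quadratic character of $Q(v)$
in $\GF(r^2)$, which $\iota$ preserves. So $s\equiv f_e\pmod2$. If $f=2$, then
$Q=\alpha X^2+\beta Y^2$ in coordinates based on the fixed points. For an ellipse
$\alpha\beta$ is a non-square, so $f_e=1$. This gives the second assertion.

Finally, let $r\equiv3\pmod4$ and $i^2=-1$, and consider the hyperbolas
$X^2-iY^2=c$. The norm of $Q$ is $X^4+Y^4$. For the quadratic character $\chi$ of
$\GF(r)$ we have $\sum_x\chi(x^4+1)=\sum_x\chi(x^2+1)=-1$, so $s=(r+1)/2$ for
every $c\neq0$. The two fixed points of $\iota$ are both external for one
quadratic character of $c$, and both internal for the other. The two values of
$a_3$ differ by $4$.
\end{proof}

\begin{thebibliography}{99}

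\bibitem{BHJodd} S.G. Barwick, A.M.W. Hui, W.-A. Jackson, Inherited conics in
Andr\'e planes of odd order, arXiv:2606.11763 (2026).

\bibitem{BHJeven} S.G. Barwick, A.M.W. Hui, W.-A. Jackson, Inherited arcs in
Andr\'e planes of even order, arXiv:2606.14345 (2026).

\bibitem{B} A. Blokhuis, On subsets of $\GF(q^2)$ with square differences,
Indag. Math. 46 (1984) 369--372.

\bibitem{BBBSS} A. Blokhuis, S. Ball, A.E. Brouwer, L. Storme, T. Sz\H onyi, On
the number of slopes of the graph of a function defined on a finite field,
J. Combin. Theory Ser. A 86 (1999) 187--196.

\bibitem{BKNS} A. Blokhuis, I. Kov\'acs, G.P. Nagy, T. Sz\H onyi, Inherited
conics in Hall planes, Discrete Math. 342 (2019) 1098--1107; arXiv:1805.09984.

\bibitem{C} L. Carlitz, A theorem on permutations in a finite field, Proc. Amer.
Math. Soc. 11 (1960) 456--459.

\bibitem{Ch} W. Cherowitzo, The classification of inherited hyperconics in Hall
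planes of even order, European J. Combin. 31 (2010) 81--86.

\bibitem{GM} F. G\"olo\u{g}lu, G. McGuire, On theorems of Carlitz and Payne on
permutation polynomials over finite fields with an application to
$x^{-1}+L(x)$, Finite Fields Appl. 27 (2014) 130--142.

\bibitem{Ko} L. K\"olsch, On CCZ-equivalence of the inverse function, IEEE
Trans. Inform. Theory 67 (2021) 4856--4862.

\bibitem{K} G. Korchm\'aros, Inherited arcs in finite affine planes, J. Combin.
Theory Ser. A 42 (1986) 140--143.

\bibitem{MS} F.J. MacWilliams, N.J.A. Sloane, The Theory of Error-Correcting
Codes, North-Holland, Amsterdam, 1977.

\bibitem{OKP} C.M. O'Keefe, A.A. Pascasio, Images of conics under derivation,
Discrete Math. 151 (1996) 189--199.

\end{thebibliography}

\end{document}
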